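# A fifth spin texture of two-species spin-1 condensates: classification of the ground states without a common spatial mode

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground states of a trapped mixture of two spin-1 condensates are classified within the full six-component Gross-Pitaevskii theory. For all traps and couplings, a ground state is either polar in both species or collinear with both species magnetized everywhere. The known list of four textures turns out to be incomplete: there is a fifth, in which both species are only partly polarized. For weak spin forces in a miscible mixture, the known jump out of the polar-polar phase generically splits into two continuous transitions that enclose the new texture. Its width is given in closed form. In large clouds the new texture can occupy a range of couplings comparable to the couplings themselves. All results are derived analytically.

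## Introduction

A condensate of spin-1 atoms is polar or ferromagnetic (f), according to the sign of its spin-exchange force [1,2]. In a mixture, an inter-species exchange force competes with the two intra-species ones. The resulting ground states were obtained in the single-mode approximation in Refs. [3–5].

He, Liu and Bao [6] then determined the orbital of each species self-consistently and found four textures. Three are polar-polar (p-p), parallel f-f and antiparallel f-f. In the fourth, one species is f and the other is quasi-ferromagnetic (qf), that is, divided unequally between two opposite spin directions. The p-p state is left by a jump, after which at least one species is fully polarized. A fully polarized species was likewise found in every magnetized texture of three species [7].

Ref. [6] still assigns one orbital to all three spin components of a species. For a single species the validity of this restriction is understood [8,9]. For two spin-1 species, the unrestricted calculations known to us are numerical and involve a ferromagnetic species: Na–Rb [4], and Li–Na in a magnetic field [10].

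Here the restriction is removed. Theorem 1 classifies all ground states. Theorems 2–4 show that a qf-qf texture, which a common orbital excludes, is a generic phase of two antiferromagnetic species. As in Ref. [6], there is no magnetic field and no inter-species singlet pairing. We work throughout at the Gross-Pitaevskii level.

## The six-component functional and its ground states

Let $X=A,B$, and let $Y$ denote the other species. The spinor $\Psi_X:\mathbb R^d\to\mathbb C^3$, $d\le3$, has density $n_X=|\Psi_X|^2$ with $\int n_X=N_X$, and spin density $\mathbf F_X=\Psi_X^\dagger\hat{\mathbf F}\Psi_X$. A ground state is a minimizer of

$$
E=\int\Big\{\sum_X\Big(\kappa_X|\nabla\Psi_X|^2+V_Xn_X+\tfrac12c_X|\mathbf F_X|^2\Big)+\tfrac12\,n\cdot gn+c_{AB2}\,\mathbf F_A\cdot\mathbf F_B\Big\}. \tag{1}
$$

Here $\kappa_X=\hbar^2/2m_X$, and the traps $V_X\ge0$ are continuous and tend to infinity. In the notation of Ref. [6], $c_X=c_{X2}$. We put

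$$
J=|c_{AB2}|>0,\qquad g=\begin{pmatrix}c_{A0}&c_{AB0}\\c_{AB0}&c_{B0}\end{pmatrix},\qquad C=\begin{pmatrix}c_A&-J\\-J&c_B\end{pmatrix}.
$$

The finite-energy space embeds compactly in $L^2$ and $L^4$, so ground states exist whenever the interaction energy density is nonnegative. They are $C^1$ by elliptic regularity.

For four real functions $u_X^\pm$, define $n_X=(u_X^+)^2+(u_X^-)^2$, $f_X=(u_X^+)^2-(u_X^-)^2$ and

$$
\mathcal E=\int\Big\{\sum_{X,\pm}\kappa_X|\nabla u_X^\pm|^2+V\cdot n+\tfrac12\,n\cdot gn+\tfrac12\,f\cdot Cf\Big\}. \tag{2}
$$

We call species $X$ polar if $\mathbf F_X\equiv0$, f if $|\mathbf F_X|\equiv n_X$, and qf if $0<|\mathbf F_X|<n_X$ at every point.

**Theorem 1.** *Every ground state has the following properties.*

*(a) Either both species are polar, with constant spinors, or each species is f or qf.*

*(b) In the second case, up to a spin rotation and constant phases of the components,*

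$$
\Psi_A=(u_A^+,0,u_A^-),\qquad \Psi_B=\begin{cases}(u_B^+,0,u_B^-),&c_{AB2}<0,\\(u_B^-,0,u_B^+),&c_{AB2}>0,\end{cases} \tag{3}
$$

*where $u$ minimizes $\mathcal E$ and $u_X^+>u_X^-\ge0$ everywhere.*

*(c) If $c_X\le0$, species $X$ is f.*

*(d) If one species is qf and both ratios $u_X^-/u_X^+$ are constant, then $n_A\propto n_B$.*

*Proof.* Lin and Chern [9] lowered the kinetic energy of one species by redistributing its components. We use the same idea in a rotation-invariant form.

*Step 1: reduction to (2).* In the Cartesian spin basis write $\Psi_X=\boldsymbol\xi+i\boldsymbol\eta$ with real vectors, so that $\mathbf F_X=2\boldsymbol\xi\times\boldsymbol\eta$. Let $p_X\ge q_X\ge0$ be the singular values of the $3\times2$ matrix $(\boldsymbol\xi,\boldsymbol\eta)$. Then $n_X=p_X^2+q_X^2$ and $|\mathbf F_X|=2p_Xq_X$. Set $u_X^\pm=(p_X\pm q_X)/\sqrt2$, which gives $f_X=|\mathbf F_X|$.

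Mirsky's inequality [11] states that the vector of ordered singular values is a 1-Lipschitz function of the matrix in the Frobenius norm. Therefore

$$
|\nabla u_X^+|^2+|\nabla u_X^-|^2\le|\nabla\Psi_X|^2,\qquad -Jf_Af_B\le c_{AB2}\,\mathbf F_A\cdot\mathbf F_B. \tag{4}
$$

Hence $E[\Psi]\ge\mathcal E[u]$. Conversely, (3) turns any $u$ into a spinor with $E=\mathcal E$. A ground state thus yields a minimizer $u$ of $\mathcal E$, and both relations in (4) are equalities.

*Step 2: positivity.* The minimizer satisfies

$$
\big(L_X\pm(Cf)_X\big)u_X^\pm=0,\qquad L_X=-\kappa_X\Delta+V_X+(gn)_X-\mu_X. \tag{5}
$$

By the strong maximum principle, $u_X^+>0$, and $u_X^-$ is either positive or identically zero. Subtracting the two equations gives

$$
(L_X+2c_Xp_X^2)\,q_X=Jf_Y\,p_X\ge0 .
$$

So either $q_X>0$ everywhere, or $q_X\equiv0$ and then $f_Y\equiv0$. This is the alternative in (a). In the polar case, equality in (4) reads $|\nabla\Psi_X|=|\nabla|\Psi_X||$, so $\Psi_X/|\Psi_X|$ is constant.

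*Step 3: a constant axis.* Let $q_X>0$. Complete $\mathbf e=\mathbf F_X/|\mathbf F_X|$ locally to an oriented orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf e)$. Both $\boldsymbol\xi$ and $\boldsymbol\eta$ are orthogonal to $\mathbf e$, so $\Psi_X=\sum_\pm\psi_\pm(\mathbf e_1\pm i\mathbf e_2)/\sqrt2$ with $|\psi_\pm|=u_X^\pm$. For any partial derivative $\partial$,

$$
|\partial\Psi_X|^2=|\Psi_X\cdot\partial\mathbf e|^2+\sum_\pm\big|(\partial\pm i\,\mathbf e_1\!\cdot\!\partial\mathbf e_2)\psi_\pm\big|^2\ \ge\ q_X^2|\partial\mathbf e|^2+\sum_\pm|\partial u_X^\pm|^2 .
$$

Equality in (4) forces $\mathbf e$ to be constant. In a constant frame it also forces constant phases of $\psi_\pm$. The second equality in (4) makes the two axes parallel or antiparallel, which proves (b).

*Step 4.* Let $c_X\le0$. Replacing $(u_X^+,u_X^-)$ by $(\sqrt{n_X},0)$ raises no term of $\mathcal E$. The result is a minimizer with $f_X>0$, so $f_Y>0$ by Step 2. The term $-J\int f_Af_B$ would then have decreased strictly unless $f_X=n_X$ already. This proves (c).

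If $X$ is qf with a constant ratio, (5) gives $(Cf)_X\equiv0$, that is, $c_Xf_X=Jf_Y$. With both ratios constant, each $f$ is a positive multiple of the corresponding $n$, and (d) follows. ∎

## Probabilities of the spin components

Put $s_X=N_X^{-1}\int f_X\in[0,1]$, the counterpart of $S_X/N_X$ in Ref. [6]. In a magnetized ground state, choose the $Z$-axis along $\mathbf F_A$. By (3), the one-atom probabilities are

$$
P_0^A=P_0^B=0,\qquad P_{\pm1}^A=\tfrac12(1\pm s_A),\qquad P_{\pm1}^B=\tfrac12\big(1\mp\mathrm{sgn}(c_{AB2})\,s_B\big).
$$

The two-atom probabilities are products of these. The new qf-qf texture has $0<s_A,s_B<1$. It is the only magnetized texture in which all four probabilities $P^{AB}_{\pm1,\pm1}$ are nonzero, so spin-resolved imaging can identify it.

With one orbital per species, the spin energy is

$$
Q(s)=\tfrac12c_AI_As_A^2+\tfrac12c_BI_Bs_B^2-JI_{AB}s_As_B,\qquad I_X=\int n_X^2,\quad I_{AB}=\int n_An_B, \tag{6}
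$$

and no other term depends on $s$. This is the large-$N$ form of the energy in Ref. [6]. If $Q<0$ and both $s_X<1$, scaling $s$ upward lowers the energy. A common orbital therefore misses the qf-qf phase, however well that orbital is optimized.

## Dependence of the texture on the inter-species force

By Theorem 1(c), the new texture requires $c_A,c_B>0$. We assume this from now on, and take $g$ positive definite (a miscible mixture).

Let $n^0$ and $E_0$ be the densities and energy of the ground state without spin forces. Then $\sqrt{n_X^0}$ is the lowest eigenfunction of $H_X=-\kappa_X\Delta+V_X+(gn^0)_X$. Expanding the quadratic term about $n^0$ gives, for every state,

$$
\mathcal E\ \ge\ E_0+\tfrac12\langle n-n^0,g(n-n^0)\rangle+\tfrac12\langle f,Cf\rangle. \tag{7}
$$

The brackets denote the $L^2$ product summed over species. From here on, $I_X$ and $I_{AB}$ are evaluated with $n^0$. Equation (6) then predicts a jump at

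$$
J_*=\sqrt{c_Ac_BI_AI_B}\,/I_{AB}\ \ge\ \sqrt{c_Ac_B}.
$$

### (1) Spin forces of any strength

**Theorem 2.** *There is a $J_c\in[\sqrt{c_Ac_B},J_*]$ such that all ground states are p-p for $J<J_c$, and none is p-p for $J>J_c$.*

*Suppose also that $n_A^0\not\propto n_B^0$, and that at $J_c$ the interaction energy density is at least a positive multiple of $|n|^2$. Then at least one of the following holds:*

*(i) all ground states are qf-qf on an interval $(J_c,J_c+\delta)$;*

*(ii) a ground state with total densities $n\ne n^0$ coexists with p-p at $J_c$.*

Thus the fifth texture can be avoided only through a discontinuity of the density profiles.

*Proof.* The lowest energy is nonincreasing in $J$. It equals $E_0$ for $J\le\sqrt{c_Ac_B}$ by (7), and is below $E_0$ for $J>J_*$ by (6). Let $J_c$ be the largest $J$ at which it equals $E_0$. A magnetized ground state has $\int f_Af_B>0$, so its energy is below $E_0$ at every larger $J$. It cannot occur for $J<J_c$.

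Suppose (i) fails. Then there are ground states with an f species at some $J_k\downarrow J_c$. By compactness, a subsequence converges to a ground state at $J_c$ with an f species. Assume its densities are $n^0$. Writing $f_X=n_X^0\sin\theta_X$ with $0<\theta_X\le\pi/2$, we have

$$
0=\mathcal E-E_0=\sum_X\frac{\kappa_X}4\int n_X^0|\nabla\theta_X|^2+\tfrac12\langle f,Cf\rangle .
$$

Now halve both $\sin\theta_X$. The last term is multiplied by $1/4$, while $|\nabla\theta_X|^2$ is multiplied by $\cos^2\theta_X/(4-\sin^2\theta_X)<1/4$. The energy cannot fall below $E_0$, so both $\theta_X$ are constant and the new state is again a ground state. It is qf-qf with constant ratios, contradicting Theorem 1(d). Hence (ii) holds. ∎

The condition $n_A^0\not\propto n_B^0$ is mild. In isotropic harmonic traps, comparing the two Gross-Pitaevskii equations at large $r$ shows that proportionality requires $m_A\omega_A=m_B\omega_B$. The parameters of Ref. [6] do not satisfy this equality.

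The condition is also needed. If $n_A^0\propto n_B^0$, then $J_c=J_*=\sqrt{c_Ac_B}$, and a common-orbital state with $Q=0$ and $s\ne0$ is a ground state at $J_c$. Using it as a trial state in (7) bounds $\int f_Af_B$ away from zero for all $J>J_c$, so the jump survives.

### (2) Weak spin forces

Let $\phi_k,\epsilon_k$ ($k\ge0$) be the normalized eigenfunctions and the eigenvalues of $H_X$. Define the static density response $K=\mathrm{diag}(K_A,K_B)$ by

$$
\langle W,K_XW\rangle=2N_X\sum_{k\ge1}\frac{|\langle\phi_k|W|\phi_0\rangle|^2}{\epsilon_k-\epsilon_0}.
$$

Label the species so that $c_AI_A\le c_BI_B$. Products of pairs, such as $vw$, are taken species by species. Put

$$
v=\Big(1,\sqrt{\tfrac{c_AI_A}{c_BI_B}}\Big),\qquad w=\Big(c_A\big(n_A^0-\tfrac{I_A}{I_{AB}}n_B^0\big),\ c_Bv_B\big(n_B^0-\tfrac{I_B}{I_{AB}}n_A^0\big)\Big),\qquad z=K(vw).
$$

Here $w=C(vn^0)$ is the exchange field of the state $s=v$ at $J=J_*$.

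**Theorem 3.** *Let $c_X=\varepsilon\bar c_X$ and $0<J\le\varepsilon\bar J$, with $\bar c_X>0$ and $\bar J>\bar c_BI_B/I_{AB}$ fixed. Assume $n_A^0\not\propto n_B^0$ and $c_AI_A<c_BI_B$. For all sufficiently small $\varepsilon$, the ground state is unique up to spin rotations of each species allowed by Theorem 1 and constant phases. Its polarizations $s_A,s_B$ are continuous in $J$, and its texture is as follows.*

| Range | Species $A$ | Species $B$ |
|---|---|---|
| $J\le J_0$ | polar | polar |
| $J_0<J<J_1$ | **qf** | **qf** |
| $J_1\le J<J_2$ | f | qf |
| $J_2\le J$ | f | f |

*The boundaries are $J_2=(c_BI_B/I_{AB})(1+O(\varepsilon))$ and*

$$
\frac{J_0}{J_*}=1-\frac{\langle w,Kw\rangle}{2c_AI_A}+O(\varepsilon^2),\qquad
\frac{J_1-J_0}{J_*}=\frac{\langle z,(g^{-1}+K)^{-1}z\rangle}{c_AI_A}+O(\varepsilon^2). \tag{8}
$$

*The leading term of the width is strictly positive and of order $\varepsilon$. Inside the new phase,*

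$$
s_A^2=\frac{J-J_0}{J_1-J_0}+O(\varepsilon),\qquad s_B=v_Bs_A\,(1+O(\varepsilon)). \tag{9}
$$

The proof is in Appendix A. The width results from two competing effects. As a species approaches full polarization, it loses the energy gained by giving its two spin components different shapes. It gains energy instead by deforming its total density. The repulsion $g$ screens the second effect, so the first always wins.

### (3) Large clouds

The window (8) is narrow in a small cloud, but it can be wide in a large one. Replace $\kappa_X$ by $\tau\kappa_X$ and let $\tau\to0$. For harmonic traps this is, after rescaling lengths, the limit $N\to\infty$ at fixed $N_A/N_B$, with $\tau=N^{-4/(d+2)}$. Assume

$$
0<D:=J^2-c_Ac_B<\det g\cdot\min\Big(\frac{c_A}{c_{A0}},\frac{c_B}{c_{B0}}\Big). \tag{10}
$$

Define

$$
f_X^*(n)=\min\Big(n_X,\frac{J}{c_X}n_Y\Big),\qquad \Phi(n)=\tfrac12\,n\cdot gn+\tfrac12\,f^*\!\cdot Cf^*. \tag{11}
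$$

The formula for $f^*$ is the single-mode solution of Ref. [4], applied point by point.

**Theorem 4.** *Under (10), the functional $\int(V\cdot n+\Phi(n))$ has a unique normalized minimizer $n^{\rm TF}\ge0$, which is continuous. As $\tau\to0$, all ground states satisfy $n\to n^{\rm TF}$ and $f\to f^*(n^{\rm TF})$ in $L^2$.*

*Suppose that the two limiting clouds overlap, and that each of the inequalities*

$$
c_An_A^{\rm TF}>Jn_B^{\rm TF},\qquad c_Bn_B^{\rm TF}>Jn_A^{\rm TF} \tag{12}
$$

*holds somewhere. Then all ground states are qf-qf for small $\tau$, uniformly on compact sets of such $J$.*

The proof is in Appendix B. The two regions in (12) are disjoint. In the limit, one species is therefore saturated at every point, but it is not the same species throughout the trap.

**(i) The couplings of Ref. [6].** Let $\bar n$ be the Thomas-Fermi profile without spin forces. Suppose its clouds overlap and $\sqrt{c_A}\,\bar n_A-\sqrt{c_B}\,\bar n_B$ takes both signs. As $D\to0$, the spin term in $\Phi$ is $O(D|n|^2)$, so $n^{\rm TF}\to\bar n$ in $L^2$. Theorem 4 then applies on an interval of $J$ that begins at $\sqrt{c_Ac_B}$ and does not depend on $\tau$.

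Take $d=3$, a common harmonic potential $V$, and the ratios used in Ref. [6]:

$$
c_{A0}:c_{B0}:c_{AB0}=1:2:0.9,\qquad c_B=2c_A,\qquad N_B/N_A=1.2 .
$$

In units with $c_{A0}=1$,

$$
\bar n_A=\tfrac{1.1}{1.19}(a-V)_+,\qquad \bar n_B=\tfrac12\big[(b-V)_+-0.9\,\bar n_A\big].
$$

Normalization gives $(b/a)^{5/2}=3.63/1.19$. The ratio $\bar n_A/\bar n_B$ thus falls from $2.53$ at the centre to $0$, and crosses $\sqrt{c_B/c_A}=\sqrt2$.

With many atoms, this mixture therefore passes from p-p to the fifth texture at $J\to\sqrt2\,c_A$, which is $0.031\,c_{AB0}$ for $c_A=c_{A0}/50$. If the spin couplings are scaled down together, the same argument shows that the interval eventually covers any given $J/c_A$ in $(\sqrt2,\,2.53)$.

**(ii) Displaced traps.** Let the species have equal numbers and equal couplings, with $V_{A,B}=|\mathbf r\mp\mathbf r_0|^2$. Appendix B shows that Theorem 4 applies for every $J$ in (10), provided $\mathbf r_0\ne0$ is small. In this whole range, sufficiently large clouds show none of the four textures of Ref. [6].

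## Summary

(i) Without any assumption on the spatial modes, the possible ground states are p-p, f-f (parallel or antiparallel), f-qf and qf-qf. A polar species never coexists with a magnetized one.

(ii) For weak spin forces, the jump out of p-p is generically replaced by two continuous transitions, with the qf-qf texture between them. In large clouds this texture occupies a finite range of couplings under the conditions of Theorem 4.

(iii) Theorem 1(a,b) extends to any number of species, provided the nonzero couplings connect all species and can all be made negative by reversing the spins of some species. In Step 2, $Jf_Y$ becomes $\sum_Y|c_{XY2}|f_Y$. For such mixtures this proves the absence of a polar-f-f phase, which was guessed in Ref. [6].

(iv) Some questions remain open. We have not excluded alternative (ii) of Theorem 2 at intermediate spin coupling. Theorem 3 omits the borderline case $c_AI_A=c_BI_B$ and gives no numerical bound on $\varepsilon$. Finite-$N$ quantum fluctuations, which may blur a narrow window, are not treated.

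## Appendix

### A. Proof of Theorem 3

*Step 1: reduction to two variables.* For real $W\in L^2$, let $\rho_X[W]$ be the density of the lowest eigenfunction of $-\kappa_X\Delta+V_X+W$, normalized to $N_X$. For $d\le3$ such a $W$ is infinitesimally form-bounded, and the lowest eigenvalue is simple and isolated. So $\rho_X:L^2\to L^2$ is analytic. Its derivative at $(gn^0)_X$ is $-K_X$.

The operator $K$ is bounded, symmetric and nonnegative. It is injective, because $\langle W,K_XW\rangle=0$ forces $W$ to be constant, and hence zero in $L^2$.

Each nonzero $u_X^\pm$ in (5) is positive and is therefore a lowest eigenfunction. A ground state thus solves

$$
n_X=\sum_{\sigma=\pm1}\frac{1+\sigma s_X}2\,\rho_X[(gn+\sigma Cf)_X],\qquad
f_X=\sum_{\sigma=\pm1}\sigma\,\frac{1+\sigma s_X}2\,\rho_X[(gn+\sigma Cf)_X]. \tag{A1}
$$

Regard $s\in[-1,1]^2$ as a parameter. At $C=0$, a solution is $(n,f)=(n^0,sn^0)$, and the linearization there is

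$$
(\delta n,\delta f)\mapsto\big((1+Kg)\delta n,\ \delta f+sKg\,\delta n\big).
$$

This map is invertible, since $1+Kg$ is similar to $1+g^{1/2}Kg^{1/2}\ge1$. The implicit function theorem gives a locally unique solution branch, analytic in $(s,C)$ near $[-1,1]^2\times\{0\}$.

For ground states, (7) and $\mathcal E\le E_0$ give $\|n-n^0\|^2=O(\varepsilon)\|n\|^2$. Then (A1) gives $f-sn^0\to0$. So every ground state lies on the branch when $\varepsilon$ is small. Conversely, each point of the branch is an admissible state. It remains to minimize its energy $U(s)$, which is analytic and even under $s\to-s$.

*Step 2: expansion.* Put $\omega=C(sn^0)$. To first order in $\varepsilon$, (A1) gives

$$
\delta n=-K(g\,\delta n+s\omega),\qquad \delta f=-K(sg\,\delta n+\omega).
$$

Hence $g\,\delta n=-(g^{-1}+K)^{-1}K(s\omega)$. The four orbitals make the energy stationary at fixed $s$, so $\varepsilon\,dU/d\varepsilon=\frac12\langle f,Cf\rangle$ at fixed $C/\varepsilon$. Integration gives $U=E_0+Q+\frac12\langle\omega,\delta f\rangle+O(\varepsilon^3)$, that is,

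$$
U=E_0+Q(s)-\tfrac12\langle\omega,K\omega\rangle+\tfrac12\big\langle K(s\omega),(g^{-1}+K)^{-1}K(s\omega)\big\rangle+O(\varepsilon^3). \tag{A2}
$$

By analyticity, the remainder estimate also holds for derivatives in $s$ and $J/\varepsilon$.

*Step 3: elimination of $s_B$.* Set

$$
\alpha=\bar c_AI_A,\qquad\beta=\bar c_BI_B,\qquad t=JI_{AB}/\varepsilon,\qquad t_*=\sqrt{\alpha\beta},
$$

so that $\alpha<t_*<\beta$. Then

$$
G:=(U-E_0)/\varepsilon=\tfrac12\alpha s_A^2+\tfrac12\beta s_B^2-ts_As_B+O(\varepsilon).
$$

By evenness we may take $s_A\in[0,1]$, and the gradient of the remainder is $O(\varepsilon|s|)$. The function $G$ is uniformly convex in $s_B$. Its minimum over $s_B\in[-1,1]$ is attained at a unique point

$$
T(s_A)=\min(1,ts_A/\beta)+O(\varepsilon s_A).
$$

The function $\Gamma(s_A)=G(s_A,T(s_A))$ is $C^1$, and

$$
\Gamma'(s_A)/s_A=\max\big(\alpha-t^2/\beta,\ \alpha-t/s_A\big)+O(\varepsilon).
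$$

Fix a small $\delta>0$ with $t_*+\delta<\beta$, and then take $\varepsilon$ small. For $t\le t_*-\delta$ we have $\Gamma'>0$, so the minimizer is $s=0$. For $t\ge t_*+\delta$ we have $\Gamma'<0$, so $s_A=1$.

*Step 4: the critical region.* For $|t-t_*|\le\delta$, the point $T$ is interior, analytic and odd in $s_A$. So $\Gamma$ is an analytic function $Z$ of $x=s_A^2$. Inserting $s=s_A(1,t/\beta)$ in (A2) gives, together with its derivatives,

$$
Z(x)=\tfrac12(\alpha-t^2/\beta)\,x+\varepsilon\big(-\Lambda_2(t)\,x+\Lambda_4(t)\,x^2\big)+O(\varepsilon^2).
$$

At $t=t_*$,

$$
2\varepsilon^2\Lambda_2=\langle w,Kw\rangle,\qquad 2\varepsilon^2\Lambda_4=\langle z,(g^{-1}+K)^{-1}z\rangle .
$$

Since $n_A^0\not\propto n_B^0$, we have $w\ne0$. Injectivity of $K$ gives $z\ne0$, and so $\Lambda_4(t_*)>0$. Choose $\delta$ so that $\Lambda_4>0$ on the whole interval. Then $Z''>0$ on $[0,1]$, and $\partial_tZ'=-t/\beta+O(\varepsilon)<0$.

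The minimizer is therefore unique and continuous in $t$. It is $x=0$ for $t\le t_0$, lies in $(0,1)$ for $t_0<t<t_1$, and is $x=1$ for $t\ge t_1$. The conditions $Z'(0)=0$ and $Z'(1)=0$ give

$$
t_0=t_*\Big(1-\frac{\varepsilon\Lambda_2}\alpha\Big)+O(\varepsilon^2),\qquad t_1-t_0=\frac{2\varepsilon\Lambda_4t_*}\alpha+O(\varepsilon^2).
$$

These are (8). Solving $Z'(x)=0$ gives (9). Between $t_0$ and $t_1$ both $s_X$ lie in $(0,1)$, so the state is qf-qf by Theorem 1.

For $t\ge t_1$, we have $s_B=1$ exactly when $\partial G/\partial s_B\le0$ at $(1,1)$. This derivative equals $\beta-t+O(\varepsilon)$ and is strictly decreasing in $t$. Its unique zero defines $J_2$. ∎

### B. Proof of Theorem 4 and of example (ii)

*The local problem.* Minimize $\frac12f\cdot Cf$ over $0\le f_X\le n_X$. If one density vanishes, the minimizer is $f=0=f^*$. Otherwise the minimum is negative, because $D>0$, and a minimizer satisfies $f_X=\min(n_X,Jf_Y/c_X)$ for both $X$. As $C$ is invertible, at least one species is saturated. Substitution then gives $f=f^*$. So $f^*$ is the unique minimizer.

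*Convexity.* The function $\Phi$ is quadratic on each of the three sectors of the quadrant separated by $n_B=c_An_A/J$ and $n_B=Jn_A/c_B$. Its gradients agree on these two lines. Its Hessians are

$$
g-\mathrm{diag}(0,D/c_A),\qquad g+C,\qquad g-\mathrm{diag}(D/c_B,0).
$$

The first and third are positive definite by (10). So is the second, since $C+\mathrm{diag}(D/c_B,0)\ge0$. Thus $\Phi$ is $C^1$ and uniformly convex.

For $y\in\mathbb R^2$, let $\hat n(y)$ be the maximizer of $y\cdot n-\Phi(n)$ over $n\ge0$, and let $\Phi^*(y)$ be the maximum. Then $\hat n=\nabla\Phi^*$ is continuous, and $|\hat n(y)|$ is bounded above and below by positive multiples of $\max(y_A,y_B,0)$.

The concave function $\mu\cdot N-\int\Phi^*(\mu-V)$ tends to $-\infty$ as $|\mu|\to\infty$. At its maximum, $n^{\rm TF}=\hat n(\mu-V)$ has the required particle numbers. This profile is continuous and has compact support.

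Let $E^{\rm TF}=\int(V\cdot n^{\rm TF}+\Phi(n^{\rm TF}))$. Uniform convexity gives a $\lambda>0$ such that every state with $f\ge0$ obeys

$$
\mathcal E\ \ge\ E^{\rm TF}+\lambda\|n-n^{\rm TF}\|^2+\tfrac12\int\big(f\cdot Cf-f^*(n)\cdot Cf^*(n)\big). \tag{B1}
$$

The last integrand is nonnegative. The same convexity shows that $n^{\rm TF}$ is the unique minimizer.

*Convergence.* Approximate $\sqrt{(n_X^{\rm TF}\pm f_X^*)/2}$ in $L^4$ by smooth functions supported in a fixed ball, and normalize them. These trial states show that the ground-state energy has upper limit at most $E^{\rm TF}$ as $\tau\to0$. Both excess terms in (B1) therefore tend to zero, and $n\to n^{\rm TF}$.

Any sequence of ground states has a subsequence along which $n$ converges almost everywhere under an $L^2$ majorant, and the last integrand in (B1) tends to zero almost everywhere. Uniqueness in the local problem gives $f\to f^*(n^{\rm TF})$ almost everywhere. Since $0\le f\le n$, the convergence also holds in $L^2$.

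The argument is unchanged if $J$ converges along the sequence to a value satisfying (10), since the energy then changes by $o(1)$. This gives the uniformity.

If the clouds overlap, the limit of $f$ is nonzero, so the state is not p-p. Under (12), the limits of $n_A-f_A$ and $n_B-f_B$ are both nonzero, so neither species is f. Theorem 1 leaves only qf-qf. ∎

*Example (ii).* By symmetry and concavity we may take $\mu_A=\mu_B=\mu$. The normalization bounds $\mu$ from below independently of $\mathbf r_0$, so $|\mathbf r_0|^2<\mu$ for a small displacement. At the origin $y=\mu-V$ has two equal positive entries. Hence $n_A^{\rm TF}=n_B^{\rm TF}>0$ there, and the clouds overlap.

Now approach, from inside, the point of the ball $\{V_A<\mu\}$ that lies farthest along $\mathbf r_0$. There $y_A\downarrow0$, while $y_B$ stays below a negative constant. So $n^{\rm TF}$ is nonzero but tends to zero. If $n_B^{\rm TF}$ were positive, we would have $\partial\Phi/\partial n_B=y_B$, which is impossible because $|\nabla\Phi|=O(|n|)$. Thus $n_A^{\rm TF}>0=n_B^{\rm TF}$ at these points, and the first inequality in (12) holds. The second follows by reflection. ∎
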